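\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{On Convexity of the Inverse-SNR Region\\ for Two-Way Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two sources that communicate with each other over reciprocal
channels through single-antenna amplify-and-forward relays, under either a
sum-power constraint or individual-power constraints. Zeng, Zhang, and Cui
showed that the achievable rate region of this network can be constructed
from the solutions of weighted sum inverse-SNR minimization (WSISMin)
problems. Their proof locates the Pareto points that WSISMin may miss and
shows that time-sharing makes up for them. This paper gives a shorter proof
by showing that no Pareto point is missed. One change of variables shows that
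the inverse-SNR region is convex, and a supporting line then supplies the
weight. The conclusion is also stronger: the WSISMin solutions determine the
set of achievable rate pairs even before its convex hull is taken.
\end{abstract}

\section{Introduction}\label{sec:intro}
Two-way relaying with analog network coding \cite{ANC} lets two sources
exchange messages in two time-slots, since each source can remove its own
contribution from the signal forwarded by the relays. The two directions
share one relay beamformer, which creates a tradeoff between their rates. The
authors in \cite{Rui09} computed this tradeoff for one multi-antenna relay,
and the authors in \cite{Vaze} computed it for several single-antenna relays.
For one-way relaying with individual-power constraints, the optimal
beamformer was found analytically in \cite{Jing}.

For single-antenna relays with reciprocal channels, Zeng, Zhang, and Cui
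\cite{ZZC} (see also the earlier version \cite{ZZCearly}) proposed to
minimize a weighted sum of the two inverse signal-to-noise ratios (SNRs).
This WSISMin problem has a closed-form solution, and their main theorem
\cite[Theorem~1]{ZZC} states that its solutions suffice to construct the
achievable rate region. Their proof allows for a non-convex inverse-SNR
region, and uses two propositions and two lemmas. It matches the Pareto
boundaries of the two regions, places each missed boundary point above a
segment that joins two minimizers, shows by implicit differentiation that the
segment becomes a convex curve in the rate plane, and compares that curve
with its chord.

Our proof differs in two aspects. First, it needs none of these steps. The
two inverse SNRs have a common denominator, and normalizing it to one makes
both of them convex quadratic forms. Hence the inverse-SNR region is convex.
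Second, it does not use time-sharing: every feasible beamformer is matched or
beaten in both directions by a single WSISMin solution. The tools are
classical. The normalization is the Charnes--Cooper transformation
\cite{CC}, which was extended to nonlinear ratios in \cite{Schaible} and is
common in beamforming design, e.g., \cite{Ng}. Obtaining weights from a
supporting line is the standard scalarization argument
\cite[Sec.~4.7.4]{Boyd}. Our contribution is the observation that one
normalization serves both links at once. We are not aware of an earlier proof
of the theorem along these lines.

The paper proceeds as follows. Section~\ref{sec:model} recalls the model. The
complete proof of the main theorem consists of Section~\ref{subsec:main} and
Appendix~\ref{app:convex}. Two supplements, which that proof does not use,
are also given: Section~\ref{subsec:closed} verifies the known closed-form
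beamformers, and Section~\ref{sec:nonrecip} shows what remains true without
reciprocity. Section~\ref{sec:conclusion} concludes.

\emph{Notations}: Vectors and matrices are in bold, with transpose
$(\cdot)^T$ and conjugate transpose $(\cdot)^H$. The order $\succeq$ and the
product $\odot$ act entry by entry. We write $\mathbf{K}=\mathbb{R}_+^2$,
$\bar\mu=1-\mu$, and $(a)^+=\max\{a,0\}$. For a set $\mathcal{A}$, its convex
hull is $H_\text{cvx}(\mathcal{A})$, and
$\mathcal{A}\pm\mathbf{K}=\{\mathbf{a}\pm\mathbf{k}:\mathbf{a}\in\mathcal{A},\
\mathbf{k}\in\mathbf{K}\}$. The index $i=1,\dots,K$ refers to relays and
$j=1,2$ to sources.

\section{System Model}\label{sec:model}
We use the model of \cite{ZZC}. Sources S1 and S2 transmit at the same time
with powers $P_{S1}$ and $P_{S2}$. Relay $i$ hears them through channels
$h_{1,i},h_{2,i}$ in noise of variance $\sigma_i^2$. It scales its
observation by $w_i\in\mathbb{C}$ and sends the result back through channels
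$h_{1,i}^r,h_{2,i}^r$. The noise at source $j$ has variance $\sigma_{Sj}^2$.
Once self-interference is removed, the SNRs are
\begin{equation}\label{eq:snr}
\text{SNR}_1=\frac{P_{S2}|\mathbf{f}_2^T\mathbf{w}|^2}
{\sigma_{S1}^2+\mathbf{w}^H\mathbf{A}_1\mathbf{w}},\qquad
\text{SNR}_2=\frac{P_{S1}|\mathbf{f}_1^T\mathbf{w}|^2}
{\sigma_{S2}^2+\mathbf{w}^H\mathbf{A}_2\mathbf{w}},
\end{equation}
where $\mathbf{f}_1=\mathbf{h}_1\odot\mathbf{h}_2^r$,
$\mathbf{f}_2=\mathbf{h}_2\odot\mathbf{h}_1^r$, and $\mathbf{A}_j$ is
diagonal with entries $\sigma_i^2|h_{j,i}^r|^2$. The rate pair is
$\mathbf{R}(\mathbf{w})=(R_1,R_2)$ with $R_j=\frac12\log_2(1+\text{SNR}_j)$.

Relay $i$ spends power $\beta_i|w_i|^2$, where
$\beta_i=\sigma_i^2+P_{S1}|h_{1,i}|^2+P_{S2}|h_{2,i}|^2$. The feasible set
$\Omega_w$ is given by one of
\begin{equation}\label{eq:power}
\sum_i\beta_i|w_i|^2\le P_R\quad\text{(sum power)},\qquad
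\beta_i|w_i|^2\le p_i\ \text{ for all } i\quad\text{(individual powers)}.
\end{equation}
The source powers, power budgets, and noise variances are positive.

\begin{definition}\label{def:region}
The set of rate pairs achievable without time-sharing is
$\mathcal{R}=\{\mathbf{R}(\mathbf{w}):\mathbf{w}\in\Omega_w\}-\mathbf{K}$.
The achievable rate region is $\mathcal{O}=H_\text{cvx}(\mathcal{R})$.
\end{definition}

\section{Reciprocal Channel Case}\label{sec:recip}
In this section, $\mathbf{h}_j^r=\mathbf{h}_j$, so that
$\mathbf{f}_1=\mathbf{f}_2$. Let $x_i=|w_i|$ and
$\hat f_i=|h_{1,i}||h_{2,i}|$. We assume $\hat{\mathbf{f}}\ne\mathbf{0}$,
since otherwise no communication is possible. The denominators in
(\ref{eq:snr}) and the constraints (\ref{eq:power}) depend only on
$\mathbf{x}$, while
$|\mathbf{f}_j^T\mathbf{w}|\le\hat{\mathbf{f}}^T\mathbf{x}$, with equality
when $w_ih_{1,i}h_{2,i}\ge0$ for all $i$. As in \cite{ZZC}, we therefore fix
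these phases and write $\mathbf{R}(\mathbf{x})$ for the rate pair. The
amplitudes range over the compact set
$\Omega_x=\Omega_w\cap\mathbb{R}_+^K$.

When $\hat{\mathbf{f}}^T\mathbf{x}=0$, both rates are zero. Otherwise both
are positive, and the pair of inverse SNRs $\boldsymbol{\tau}(\mathbf{x})$ is
given by
\begin{equation}\label{eq:tau}
\tau_1(\mathbf{x})=\frac{\sigma_{S1}^2+\mathbf{x}^T\mathbf{A}_1\mathbf{x}}
{P_{S2}(\hat{\mathbf{f}}^T\mathbf{x})^2},\qquad
\tau_2(\mathbf{x})=\frac{\sigma_{S2}^2+\mathbf{x}^T\mathbf{A}_2\mathbf{x}}
{P_{S1}(\hat{\mathbf{f}}^T\mathbf{x})^2}.
\end{equation}
The WSISMin problem with weight $\mu\in[0,1]$ is
\begin{equation}\label{eq:wsis}
\min_{\mathbf{x}}\ \mu\tau_1(\mathbf{x})+\bar\mu\tau_2(\mathbf{x})
\qquad\text{s.t.}\quad \mathbf{x}\in\Omega_x,\quad
\hat{\mathbf{f}}^T\mathbf{x}>0.
\end{equation}

\subsection{Characterizing the Achievable Rate Region}\label{subsec:main}
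We begin with two definitions from \cite{ZZC}.

\begin{definition}\label{def:I}
Let $\varphi(t)=\frac12\log_2(1+1/t)$ and
$\mathcal{U}(\mathbf{t})=(\varphi(t_1),\varphi(t_2))$. The inverse-SNR region
is $\mathcal{I}=\{\mathbf{t}\in(0,\infty)^2:
\mathcal{U}(\mathbf{t})\in\mathcal{R}\}$.
\end{definition}

\begin{definition}\label{def:S}
Let $\mathcal{S}(\mu,\mathcal{I})$ be the set of minimizers of
$\mu t_1+\bar\mu t_2$ over $\mathcal{I}$, and let
$\mathcal{S}(\mathcal{I})=\bigcup_{0\le\mu\le1}\mathcal{S}(\mu,\mathcal{I})$.
\end{definition}

Since $\mathbf{R}(\mathbf{x})=\mathcal{U}(\boldsymbol{\tau}(\mathbf{x}))$ and
$\varphi$ is positive and strictly decreasing, we have
\begin{equation}\label{eq:I}
\mathcal{I}=\{\boldsymbol{\tau}(\mathbf{x}):\mathbf{x}\in\Omega_x,\
\hat{\mathbf{f}}^T\mathbf{x}>0\}+\mathbf{K}.
\end{equation}

\begin{proposition}\label{pp:convex}
The inverse-SNR region $\mathcal{I}$ is convex.
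\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:convex}.
\end{IEEEproof}

We also use the supporting line theorem \cite[Sec.~2.5.2]{Boyd}: if
$\mathbf{t}^*$ is a boundary point of a convex set
$\mathcal{C}\subseteq\mathbb{R}^2$, then some $\mathbf{m}\ne\mathbf{0}$
satisfies $\mathbf{m}^T\mathbf{t}\ge\mathbf{m}^T\mathbf{t}^*$ for all
$\mathbf{t}\in\mathcal{C}$.

\begin{thm}\label{thm:main}
Under either constraint in (\ref{eq:power}), every $\mathbf{r}\in\mathcal{R}$
satisfies $\mathbf{r}\preceq\mathbf{R}(\mathbf{x}^*)$ for some $\mathbf{x}^*$
that solves (\ref{eq:wsis}) with some $\mu\in[0,1]$. Moreover,
\begin{equation}\label{eq:main}
\mathcal{R}=\mathcal{U}(\mathcal{S}(\mathcal{I}))-\mathbf{K},
\qquad\text{and hence}\qquad
\mathcal{O}=H_\text{cvx}\big(\mathcal{U}(\mathcal{S}(\mathcal{I}))
-\mathbf{K}\big).
\end{equation}
\end{thm}
\begin{IEEEproof}
Let $\mathbf{x}^*$ maximize $R_1+R_2$ over the nonempty compact set
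$\{\mathbf{x}\in\Omega_x:\mathbf{R}(\mathbf{x})\succeq\mathbf{r}\}$. Then no
feasible vector improves on $\mathbf{x}^*$ in both rates. Since positive
rates are feasible, this forces $\hat{\mathbf{f}}^T\mathbf{x}^*>0$. It also
shows that $\mathbf{t}^*=\boldsymbol{\tau}(\mathbf{x}^*)\in\mathcal{I}$
satisfies $\mathbf{t}^*-(\epsilon,\epsilon)\notin\mathcal{I}$ for all
$\epsilon>0$, so $\mathbf{t}^*$ is a boundary point of $\mathcal{I}$.

By Proposition~\ref{pp:convex}, $\mathbf{t}^*$ minimizes
$\mathbf{m}^T\mathbf{t}$ over $\mathcal{I}$ for some
$\mathbf{m}\ne\mathbf{0}$. Since
$\mathbf{t}^*+\mathbf{K}\subseteq\mathcal{I}$, we have
$\mathbf{m}\succeq\mathbf{0}$, and we may scale $\mathbf{m}$ to
$(\mu,\bar\mu)$. Thus $\mathbf{x}^*$ solves (\ref{eq:wsis}),
$\mathbf{t}^*\in\mathcal{S}(\mathcal{I})$, and
$\mathbf{r}\preceq\mathcal{U}(\mathbf{t}^*)$. This proves
$\mathcal{R}\subseteq\mathcal{U}(\mathcal{S}(\mathcal{I}))-\mathbf{K}$. The
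reverse inclusion holds by definition.
\end{IEEEproof}

The second identity in (\ref{eq:main}) is \cite[Theorem~1]{ZZC}. The first is
stronger, as it shows that every Pareto point of $\mathcal{R}$ comes from
WSISMin. Hence the set of missed points, which is the subject of
\cite[Proposition~2]{ZZC} and its two lemmas, is empty. We do not claim that
$\mathcal{R}$ itself is convex.

\subsection{Beamforming under Sum-Power and Individual-Power Constraints}
\label{subsec:closed}
In this subsection, we check that one explicit beamformer per weight is
enough. Switching off a relay with $\hat f_i=0$ lowers neither rate, so we
discard such relays. The objective of (\ref{eq:wsis}) is then
$(\nu+\sum_i\eta_ix_i^2)/(\hat{\mathbf{f}}^T\mathbf{x})^2$, where
\begin{equation*}
\nu=\frac{\mu\sigma_{S1}^2}{P_{S2}}+\frac{\bar\mu\sigma_{S2}^2}{P_{S1}}>0,
\qquad
\eta_i=\sigma_i^2\left(\frac{\mu|h_{1,i}|^2}{P_{S2}}
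+\frac{\bar\mu|h_{2,i}|^2}{P_{S1}}\right)>0.
\end{equation*}
The solutions below are known. They are derived in \cite{ZZC}, where the
individual-power case is taken from \cite{Jing}. We add only a short direct
verification, which includes uniqueness.

\begin{proposition}\label{pp:closed}
For each $\mu\in[0,1]$, problem (\ref{eq:wsis}) has a unique solution
$\mathbf{y}=\mathbf{y}(\mu)$.
\begin{enumerate}
\item Under the sum-power constraint,
$y_i=\rho\hat f_i/(\eta_i+\nu\beta_i/P_R)$, where $\rho>0$ is determined by
$\sum_i\beta_iy_i^2=P_R$.
\item Under the individual-power constraints,
$y_i=\min\{c_i,\rho\hat f_i/\eta_i\}$, where $c_i=\sqrt{p_i/\beta_i}$ and
$\rho>0$ is determined by $\sum_ic_i(\rho\hat f_i-\eta_ic_i)^+=\nu$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:closed}.
\end{IEEEproof}

Together with Theorem~\ref{thm:main}, this gives
$\mathcal{R}=\{\mathbf{R}(\mathbf{y}(\mu)):0\le\mu\le1\}-\mathbf{K}$.

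\section{Non-reciprocal Channel Case}\label{sec:nonrecip}
The theorem in \cite{ZZC} concerns reciprocal channels, but the argument
there makes no use of the form (\ref{eq:tau}). In this section, we note that
the statement about $\mathcal{O}$ also has a short proof in that generality.
One rate may now vanish while the other is positive. Such a pair is not in
the range of $\mathcal{U}$, so we include the two one-way operating points.

\begin{proposition}\label{pp:general}
Let $\mathcal{G}\subset\mathbb{R}_+^2$ be any nonempty compact set, for
example $\{\mathbf{R}(\mathbf{w}):\mathbf{w}\in\Omega_w\}$ for arbitrary
channels. Put $\mathcal{R}=\mathcal{G}-\mathbf{K}$, and obtain $\mathcal{O}$,
$\mathcal{I}$, and $\mathcal{S}(\mathcal{I})$ from $\mathcal{R}$ as in
Definitions~\ref{def:region}--\ref{def:S}. Let
$\mathcal{E}=\{(a_1,0),(0,a_2)\}$, where
$a_j=\max_{\mathbf{g}\in\mathcal{G}}g_j$. Then
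\begin{equation}\label{eq:general}
\mathcal{O}=H_\text{cvx}\big(\mathcal{U}(\mathcal{S}(\mathcal{I}))
\cup\mathcal{E}\big)-\mathbf{K}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:general}.
\end{IEEEproof}

The proof replaces $\varphi$ by its tangent. The same device underlies the
known relation between weighted sum-rate maximization and weighted
mean-square-error minimization \cite{Christensen}, \cite{Shi}.

\section{Conclusion}\label{sec:conclusion}
In this paper, we showed that the inverse-SNR region of a two-way relay
network with single-antenna relays and reciprocal channels is convex, under
both types of power constraint. The theorem of Zeng, Zhang, and Cui then
followed from one supporting line. The same argument showed that the WSISMin
beamformers reach every Pareto-optimal rate pair that is achievable without
time-sharing.

\section{Appendices}

\subsection{Proof of Proposition \ref{pp:convex}}\label{app:convex}
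\begin{IEEEproof}
Substitute $s=1/(\hat{\mathbf{f}}^T\mathbf{x})$ and $\mathbf{z}=s\mathbf{x}$,
with inverse $\mathbf{x}=\mathbf{z}/s$. By (\ref{eq:tau}) and (\ref{eq:I}), a
point $\mathbf{t}$ lies in $\mathcal{I}$ if and only if there are $s>0$ and
$\mathbf{z}\succeq\mathbf{0}$ such that
\begin{equation*}
\hat{\mathbf{f}}^T\mathbf{z}=1,\qquad
\sigma_{S1}^2s^2+\mathbf{z}^T\mathbf{A}_1\mathbf{z}\le P_{S2}t_1,\qquad
\sigma_{S2}^2s^2+\mathbf{z}^T\mathbf{A}_2\mathbf{z}\le P_{S1}t_2,
\end{equation*}
and, according to the power constraint in force,
\begin{equation*}
\Big(\sum_i\beta_iz_i^2\Big)^{1/2}\le s\sqrt{P_R}
\qquad\text{or}\qquad
z_i\sqrt{\beta_i}\le s\sqrt{p_i}\ \text{ for all } i.
\end{equation*}
Each condition is linear, or bounds a positive semi-definite quadratic form
or a norm from above by a linear function. Hence the conditions define a
convex set of triples $(\mathbf{t},s,\mathbf{z})$, and its projection
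$\mathcal{I}$ is convex.
\end{IEEEproof}

\subsection{Proof of Proposition \ref{pp:closed}}\label{app:closed}
\begin{IEEEproof}
In both cases, the left side of the equation for $\rho$ is continuous,
vanishes at $\rho=0$, and increases strictly to infinity once it is positive.
So $\rho$ is well defined, and $\mathbf{y}$ is feasible. We claim that
\begin{equation}\label{eq:cert}
\sum_ix_i(\rho\hat f_i-\eta_iy_i)\le\nu\quad
\text{for all }\mathbf{x}\in\Omega_x,\quad
\text{with equality at }\mathbf{x}=\mathbf{y}.
\end{equation}
In the first case, the sum is $(\nu/P_R)\sum_i\beta_ix_iy_i$, and the claim
follows from the Cauchy--Schwarz inequality. In the second case, the sum is
$\sum_ix_i(\rho\hat f_i-\eta_ic_i)^+$. The claim follows since $x_i\le c_i$,
and $y_i=c_i$ whenever the bracket is positive.

By (\ref{eq:cert}) and the Cauchy--Schwarz inequality,
\begin{equation*}
\rho^2(\hat{\mathbf{f}}^T\mathbf{x})^2
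\le\Big(\nu+\sum_i\eta_ix_iy_i\Big)^2
\le\Big(\nu+\sum_i\eta_ix_i^2\Big)\Big(\nu+\sum_i\eta_iy_i^2\Big).
\end{equation*}
Thus the objective is at least $\rho^2/(\nu+\sum_i\eta_iy_i^2)$, and
$\mathbf{y}$ attains this value. The second inequality is strict unless
$(1,\mathbf{x})$ is proportional to $(1,\mathbf{y})$, that is, unless
$\mathbf{x}=\mathbf{y}$.
\end{IEEEproof}

\subsection{Proof of Proposition \ref{pp:general}}\label{app:general}
\begin{IEEEproof}
The right side of (\ref{eq:general}) lies in
$\mathcal{O}=H_\text{cvx}(\mathcal{G})-\mathbf{K}$, because
$\mathcal{U}(\mathcal{S}(\mathcal{I}))\cup\mathcal{E}\subseteq\mathcal{R}$.
Conversely, let $\mathbf{r}\in\mathcal{O}$. In the compact set
$H_\text{cvx}(\mathcal{G})$, choose $\mathbf{q}\succeq\mathbf{r}$ with the
largest $q_1+q_2$. This is a boundary point of $\mathcal{O}$, so it maximizes
$\boldsymbol{\lambda}^T(\cdot)$ over $\mathcal{O}$ for some
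$\boldsymbol{\lambda}\ne\mathbf{0}$. Here
$\boldsymbol{\lambda}\succeq\mathbf{0}$, since
$\mathbf{q}-\mathbf{K}\subseteq\mathcal{O}$. Write $\mathbf{q}$ as a convex
combination, with positive coefficients, of points
$\mathbf{g}\in\mathcal{G}$. Each of them is then a maximizer as well, and it
suffices to show that each lies in the right side of (\ref{eq:general}).

If $\mathbf{g}$ has a zero entry, then
$\mathbf{g}\in\mathcal{E}-\mathbf{K}$. Otherwise
$\mathbf{g}=\mathcal{U}(\mathbf{t}^*)$ with $\mathbf{t}^*\in\mathcal{I}$. The
derivative $\varphi'(t)=-1/(2t(1+t)\ln2)$ is negative and increasing, so
$\varphi$ lies above its tangents. Therefore, for all
$\mathbf{t}\in\mathcal{I}$,
\begin{equation*}
0\ge\boldsymbol{\lambda}^T\big(\mathcal{U}(\mathbf{t})
-\mathcal{U}(\mathbf{t}^*)\big)
\ge\sum_j\lambda_j\varphi'(t_j^*)(t_j-t_j^*).
\end{equation*}
Hence $\mathbf{t}^*$ minimizes $\sum_j\lambda_j|\varphi'(t_j^*)|\,t_j$ over
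$\mathcal{I}$, which gives
$\mathbf{g}\in\mathcal{U}(\mathcal{S}(\mathcal{I}))$.
\end{IEEEproof}

\end{document}
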